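\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\Ab{{\sf Ab}}
\def\Nil{{\sf Nil}}
\def\Bin{{\sf Bin}}
\def\Cog{{\sf Cog}}
\def\End{{\sf End}^{\Sigma}}
\def\sU{{\sf U}}
\def\sV{{\sf V}}
\def\sW{{\sf W}}
\def\sL{{\sf L}}
\def\sM{{\sf M}}
\def\ab{^{\mathrm{ab}}}
\def\1{^{-1}}
\let\ox\otimes
\let\dm\diamond
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cok}{Coker}

\begin{document}

\title{Cogroups in varieties of nilpotent and solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the colimit preserving endofunctors of the category of nilpotent groups of any given class and show that their composition is symmetric. This answers a question of Baues, Jibladze and Pirashvili. We also extend Kan's theorem on cogroups to solvable groups of any derived length at least two, and we construct a variety of nilpotent groups for which symmetry fails.
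\end{abstract}

\maketitle

The colimit preserving endofunctors of the category $\Ab$ of abelian groups are the functors $C\ox-$, and composing two of them amounts to taking a tensor product. For any variety of groups $\sV$, the monoidal category $\End(\sV)$ of colimit preserving endofunctors of $\sV$ is therefore a non-abelian counterpart of $(\Ab,\ox)$. Composition has no evident reason to be symmetric. Nevertheless it is so for the variety of all groups, where a theorem of Kan \cite{kan} identifies it with the smash product of pointed sets. For nilpotent groups of class two the category was computed by Jibladze \cite{strange}. Baues, Jibladze and Pirashvili \cite{BJP} showed that in this case composition is a restriction of their symmetric tensor product of square groups.

At the end of \cite{BJP} they ask for which algebraic theories composition is symmetric, and in particular whether this is true for the variety $\Nil_n$ of nilpotent groups of class at most $n$, for all $n$. We prove:

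\begin{Main}
\
\begin{itemize}
\item[i)] The monoidal category $\End(\Nil_n)$ is symmetric for every $n$. For $n\ge3$ it is monoidally equivalent to the category of cocommutative coalgebras $C$ over $\ZZ$, without counit, such that for every prime $p\le n$ the $p$-torsion subgroup of $C$ is divisible and the ring $\Hom(C,\FF_p)$ satisfies $r^p=r$.
\item[ii)] If $\sV$ is the variety of solvable groups of derived length at most $d$, $d\ge2$, or any product $\Nil_{c_1}\cdots\Nil_{c_d}$ with $d\ge2$ and $c_i\ge1$, then $\End(\sV)$ is monoidally equivalent to pointed sets with the smash product.
\item[iii)] There is a nilpotent variety $\sV$, generated by torsion-free groups, for which $\End(\sV)$ contains objects $L$, $L'$ with $L\circ L'\not\cong L'\circ L$.
\end{itemize}
\end{Main}

Thus $\End(\sV)$ is determined, and is symmetric, for every polynilpotent variety. No finiteness or flatness assumptions are made. Part ii) is proved for a larger class of varieties in Theorem \ref{kanthm}. Part iii) shows that symmetry does not pass from $\Nil_n$ to its subvarieties.

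Over a field of characteristic zero, the appearance of commutative algebras in i) is explained by Lazard's theory of formal group laws \cite{laz55}, in the operadic form due to Ginzburg and Kapranov \cite{GK} and Fresse \cite{fresse}. Our task is to deal with torsion and with the primes $p\le n$, where there is no logarithm. We replace it by a canonical Magnus expansion of a cogroup, whose components are higher analogues of the map $H$ of a square group. The inverse construction extends the functor which \cite{strange,BJP} define on abelian groups with cosymmetry. It uses the dual of Hoffman's quasi-shuffle algebra \cite{hoffman}, and the group law $f+g+fg$, which is familiar from the study of cogroups in associative rings \cite{BH}. The congruence $r^p\equiv r$ is the one satisfied by P.~Hall's binomial rings.

Cogroup structures on an infinite cyclic group are the same as words defining a group operation. They have been studied for free groups by H.~Neumann \cite{kertesz}, and in connection with automorphisms of categories of free groups in \cite{PZ,tsurkov,FT}. Corollary \ref{words} gives the corresponding results for solvable groups.

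\section{The monoidal category of cogroups}\label{results}

This section contains the definitions and the precise statements. Groups are written multiplicatively, with $[a,b]=a\1b\1ab$ and ${}^ab=aba\1$. The class of $a\in A$ in $A\ab$ is $\bar a$. All varieties of groups are assumed to contain $\Ab$. Coproducts in a variety are denoted by $\vee$. The product $\sU\sW$ consists of the groups having a normal subgroup in $\sU$ with quotient in $\sW$.

\begin{De}
A \emph{cogroup} in $\sV$ is a group $A\in\sV$ together with a group structure $*$ on
$$F_A(G)=\Hom(A,G),$$
natural in $G\in\sV$. Its \emph{comultiplication} is $\mu=i_1*i_2:A\to A\vee A$, so that $\varphi*\psi=(\varphi,\psi)\mu$. An element $a$ is \emph{primitive} if $\mu(a)=i_1(a)i_2(a)$, that is, if evaluation at $a$ is a homomorphism $F_A(G)\to G$ for all $G$. Cogroups and the homomorphisms respecting $\mu$ form the category $\Cog(\sV)$.
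\end{De}

By Freyd \cite{freyd}, $\End(\sV)$ is equivalent to the full subcategory of those cogroups for which $F_A$ takes values in $\sV$. The endofunctor corresponding to $A$ is the left adjoint of $F_A$. As in \cite{BJP} we write $L\square L'=L'\circ L$. For cogroups this reads
$$F_{A\square B}=F_A\circ F_B.$$

A \emph{coalgebra} will mean an abelian group $C$ with a coassociative and cocommutative homomorphism $\Delta:C\to C\ox C$. No counit is required. Coalgebras form a symmetric monoidal category under $\ox$. Rings are associative and need not have a unit. For a ring $N$ the group $\Hom(C,N)$ is a ring, the product $fg$ being $(f\ox g)\Delta$ followed by the multiplication of $N$. If $N$ is nilpotent, then
$$f\dm g=f+g+fg$$
is a group law on $\Hom(C,N)$. By cocommutativity, $fg=gf$ if the images of $f$ and $g$ commute.

\begin{De}
A coalgebra $C$ is \emph{$n$-binomial} if for every prime $p\le n$
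\begin{enumerate}
\item the subgroup of elements of $p$-power order in $C$ is divisible;
\item $r^p=r$ for all $r\in\Hom(C,\FF_p)$.
\end{enumerate}
The full subcategory of such coalgebras is denoted by $\Bin_n$.
\end{De}

Let $T(C)=\ZZ\oplus T^+(C)$ be the tensor ring of $C$ modulo degrees greater than $n$. If $N^{n+1}=0$, an additive map $f:C\to N$ extends to a ring homomorphism $T(C)\to\ZZ\oplus N$, which we write as $u\mapsto u(f)$.

\begin{De}\label{Jdef}
For a coalgebra $C$, let $J(C)$ be the subgroup of $1+T^+(C)$ consisting of the elements $u$ such that
$$u(f\dm g)=u(f)\,u(g)$$
whenever $N^{n+1}=0$ and $f,g:C\to N$ have commuting images.
\end{De}

It suffices to check this in the universal case, where $\ZZ\oplus N$ is $T(C)\ox T(C)$ modulo total degrees greater than $n$, $f(c)=c\ox1$ and $g(c)=1\ox c$.

\begin{The}\label{nilthm}
Let $n\ge3$.
\begin{itemize}
\item[i)] The abelianization of a cogroup in $\Nil_n$ is naturally an $n$-binomial coalgebra. The resulting functor $\Cog(\Nil_n)\to\Bin_n$ is an equivalence, with quasi-inverse $J$.
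\item[ii)] For every cogroup $A$ in $\Nil_n$, the functor $F_A$ takes values in $\Nil_n$.
\item[iii)] Abelianization gives a monoidal equivalence
$$(\End(\Nil_n),\square)\simeq(\Bin_n,\ox).$$
In particular $\End(\Nil_n)$ is symmetric.
\end{itemize}
\end{The}

The proof takes up Sections \ref{Jsec}--\ref{tensorsec}. The cases $n\le2$ of the symmetry are the known ones recalled above.

For example, $\ZZ[S]$ with $\Delta s=s\ox s$ gives the free nilpotent group on the set $S$ in its Magnus embedding. Other $n$-binomial coalgebras are all coalgebras over $\ZZ[1/n!]$, the group $\QQ/\ZZ$ with $\Delta=0$, and the dual of the ring of integers of a number field in which all primes $p\le n$ split completely.

\begin{The}\label{kanthm}
Let $\sV$ satisfy one of the following conditions.
\begin{itemize}
\item[(a)] $\sV=\sU\sW$, where $\sU$ and $\sW$ contain $\Ab$ and $\sU\subset\sW^k$ for some $k$.
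\item[(b)] $\sV$ is solvable, contains all metabelian groups, and is generated by torsion-free nilpotent groups.
\end{itemize}
Then every cogroup $A$ in $\sV$ is $\sV$-free on the set $X$ of its nontrivial primitive elements, so that $F_A(G)\cong G^X$. The category $\End(\sV)$ is monoidally equivalent to pointed sets with the smash product.
\end{The}

Condition (a) holds for every solvable $\sU\supset\Ab$ and arbitrary $\sW\supset\Ab$. Taking for $\sW$ the variety of all groups, one recovers Kan's theorem for cogroups.

\begin{Co}\label{words}
Let $\sV$ be as in Theorem \ref{kanthm}. Up to the laws of $\sV$, the only words which define a group operation on every group of $\sV$ are $xy$ and $yx$. Every autoequivalence of $\sV$, or of its category of finitely generated free groups, is isomorphic to the identity.
\end{Co}

Both results are proved in Section \ref{kansec}. The assertion on autoequivalences was known for all groups \cite{PZ} and for $\Nil_n$ \cite{tsurkov}. It fails for a variety of exponent four \cite{FT}.

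\begin{The}\label{counter}
For every sufficiently large prime $p$ there is a variety $\sV\subset\Nil_{2p}$, generated by torsion-free groups, with right adjoint functors $F_1,F_2:\sV\to\sV$ and a group $G\in\sV$ such that $F_1F_2(G)$ is abelian and $F_2F_1(G)$ is not. Hence $\End(\sV)$ admits no braiding.
\end{The}

The construction is given in Section \ref{countersec}.

\section{Preliminaries on cogroups}

Let $A$ be a cogroup in $\sV$ and put $C=A\ab$. The unit of $F_A(G)$ is the trivial homomorphism. The functor $F_A$ preserves limits, and hence also semidirect products. Its restriction to a subvariety $\sW$ is represented by the largest quotient of $A$ in $\sW$, which is thus a cogroup in $\sW$.

\begin{Le}\label{EH}
If the images of $\varphi,\psi\in F_A(G)$ commute, then $\varphi*\psi=\psi*\varphi$ is their pointwise product. In particular $F_A(M)=\Hom(C,M)$ for abelian $M$, and $F_A$ takes central subgroups to central subgroups.
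\end{Le}

\begin{proof}
The map $(\varphi,\psi)$ factors through $A\times A$, and the composite of $\mu$ with $A\vee A\to A\times A$ is the diagonal.
\end{proof}

Suppose that $\sV\supset\Nil_2$. For a bilinear map $\beta:M\times M'\to M''$, let $N_\beta=M\oplus M'\oplus M''$ be the ring whose only nonzero products are given by $\beta$. The group $1+N_\beta$ is generated by the three abelian groups $M$, $M'$, $M''$, subject to the relations that $M''$ is central and $[m,m']=\beta(m,m')$. Regard $f:C\to M$ and $g:C\to M'$ as elements of $F_A(1+N_\beta)$. By Lemma \ref{EH} their commutator lies in $\Hom(C,M'')$. Naturality and the universal case $C\times C\to C\ox C$ give
\begin{equation}\label{delta}
[f,g]=\beta(f\ox g)\Delta_A
\end{equation}
for a unique homomorphism $\Delta_A:C\to C\ox C$. It is natural in $A$.

\section{Preliminaries on tensor rings}

Let $L_k(C)$ be the degree $k$ part of the free Lie ring on an abelian group $C$. Every Lie algebra over $\ZZ$ embeds in its enveloping algebra \cite{cartier}, so $L_k(C)$ is a subgroup of $C^{\ox k}$. For $u=1+u_k+u_{k+1}+\cdots$ we call $u_k$ the \emph{leading term} in degree $k$. The leading term of a commutator is the bracket of the leading terms.

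\begin{Le}\label{inj}
Let $A\in\Nil_n$ and let $\theta:A\to1+T^+(C)$ be a homomorphism whose degree one component induces an isomorphism $A\ab\cong C$. Then $\theta$ is injective.
\end{Le}

\begin{proof}
Let $\gamma_kA$ be the lower central series. Commutators and leading terms give maps $L_k(C)\to\gamma_kA/\gamma_{k+1}A\to C^{\ox k}$ for $k\le n$. The first is surjective and the composite is the inclusion. Hence the second is injective.
\end{proof}

The untruncated tensor ring has the coproduct with $c\mapsto c\ox1+1\ox c$. Denote its reduced part in degree $k$ by
$$\delta_k:C^{\ox k}\to\bigoplus_{0<i<k}C^{\ox i}\ox C^{\ox(k-i)}.$$

\begin{Le}\label{prim}
Suppose that the $p$-torsion subgroup of $C$ is divisible for all primes $p\le n$. Then the kernel of $\delta_k$ consists of the Lie elements, for $1\le k\le n$. The same holds for $C\ox\ZZ_p$, with tensor products over the $p$-adic integers $\ZZ_p$, for any prime $p$.
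\end{Le}

\begin{proof}
Lie elements lie in the kernel. The rings $\ZZ_p$ are flat, and an element of an abelian group $M$ which vanishes in every $M\ox\ZZ_p$ is zero. So we may work over $\ZZ_p$. If $\delta_ku=0$, then Dynkin's formula shows that $ku$ is a Lie element \cite[Chapter 1]{reut}. This settles the case $p>n$.

For $p\le n$ write $C=E\oplus D$, with $E$ torsion-free and $D$ divisible torsion. Then $D\ox D=0$. Since $\delta_k$ preserves the degree in $D$, there are two cases.

If $u\in E^{\ox k}$, we may assume that $E$ is finitely generated and hence free. Then the Lie elements form a direct summand of the free module $E^{\ox k}$, so $u$ is a Lie element because $ku$ is.

Suppose that $u$ is linear in $D$. Let $a,b$ be tensors over $E$ and $d\in D$. The part of the coproduct of $adb$ whose first factor ends in $D$ is $\sum a_{(1)}d\ox a_{(2)}b$. Define
$$\sigma(e_1\cdots e_rd\ox b)=[e_1,[\dots,[e_r,d]\dots]]\,b.$$
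The Leibniz rule gives $\sigma(\sum a_{(1)}d\ox a_{(2)}b)=adb$. Since $\delta_ku=0$, the corresponding part of the coproduct of $u$ has the form $u'\ox1$. Thus $u=\sigma(u'\ox1)$ is a Lie element.
\end{proof}

\section{The cogroup of a binomial coalgebra}\label{Jsec}

\subsection{The elements of $J(C)$}
The leading terms of elements of $J(C)$ are killed by the maps $\delta_k$, as one sees in the universal case of Definition \ref{Jdef}. For $n$-binomial $C$ they are therefore Lie elements. The main point is to construct enough elements of $J(C)$. We do this first over $\ZZ_p$, where Definition \ref{Jdef} is read $\ZZ_p$-linearly.

\begin{Le}\label{local}
Let $C$ be obtained from an $n$-binomial coalgebra by tensoring with $\ZZ_p$. Then the degree one component $J(C)\to C$ is surjective.
\end{Le}

\begin{proof}
Suppose first that $n!$ acts invertibly on a coalgebra $C$, as it does if $p>n$. Let $x\in\Hom(C,T^+(C))$ be the inclusion. For $c\in C$ put
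\begin{equation}\label{explog}
u=\exp\bigl((\log(1+x))(c)\bigr),
\end{equation}
where the logarithm is computed in the ring $\Hom(C,T^+(C))$. If $f$ and $g$ have commuting images, then $\log(1+f\dm g)=\log(1+f)+\log(1+g)$, and the values of the two summands commute. So $u\in J(C)$, and its degree one component is $c$.

Now let $p\le n$. We begin by decomposing $C$. The coalgebra $C/pC$ is a union of finite dimensional subcoalgebras. Their duals satisfy $r^p=r$, so they are products of copies of $\FF_p$. Hence $C/pC$ has a basis $S$ with $\Delta s=s\ox s$ for $s\in S$. Since the torsion of $C$ is divisible, lifts of $S$ form a basis of $C/p^jC$ over $\ZZ/p^j$ for every $j$. The commutative ring $R=\Hom_{\ZZ_p}(C,\ZZ_p)$ is therefore $p$-adically complete, with $R/pR=\FF_p^S$. The coordinate idempotents lift to orthogonal idempotents $\varepsilon_s\in R$.

The ring $R$ acts on $C$ by $r\cdot c=(r\ox1)\Delta c$, and $\Delta$ is $R$-linear for the action on either tensor factor. Each $R\cdot c$ lies in a finitely generated $\ZZ_p$-module, so $\varepsilon_s\cdot c=0$ for almost all $s$. We obtain a direct sum of coalgebras
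$$C=C_0\oplus\bigoplus_{s\in S}C_s,\qquad C_s=\varepsilon_s\cdot C,$$
where $C_0$ is annihilated by all $\varepsilon_s$. Reduction modulo $p$ shows that $C_0$ is divisible and that $\varepsilon_s:C_s\to\ZZ_p$ is onto with divisible kernel. Moreover $\varepsilon_s$ is a counit of $C_s$. By functoriality of $J$ it suffices to treat each summand.

Write $C_s=\ZZ_pe\oplus Q\oplus D$, where $\varepsilon_s(e)=1$, the kernel of $\varepsilon_s$ is $K=Q\oplus D$, $Q$ is a $\QQ_p$-vector space and $D$ is divisible torsion. Then $K\ox D=0$, and $K\ox K=Q\ox Q$ is torsion-free. The counit identities give
$$\Delta e-e\ox e\in Q\ox Q,\qquad \Delta z-z\ox e-e\ox z\in Q\ox Q\quad(z\in K).$$
Thus $E=\ZZ_pe\oplus Q$ is a subcoalgebra, and $\Delta d=d\ox e+e\ox d$ for $d\in D$.

For $c\in E$ form the element \eqref{explog} over $E[1/p]$. The modules $E^{\ox k}\subset E[1/p]^{\ox k}$ differ only in the coefficient allowed for $e^k$. Applying the counit shows that this coefficient in $u$ is $\binom{\varepsilon_s(c)}k\in\ZZ_p$. Hence $u\in J(E)$.

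For $d\in D$ take $u=1+d(1+e)\1$. Any product involving a factor from $D$ and another factor from $K$ vanishes. So for $f,g$ with commuting images
\begin{align*}
u(f\dm g)&=1+\bigl(f(d)(1+g(e))+(1+f(e))g(d)\bigr)(1+f(e))\1(1+g(e))\1\\
&=1+f(d)(1+f(e))\1+g(d)(1+g(e))\1=u(f)u(g).
\end{align*}
This deals with $C_s$. For $C_0$ the same argument applies with $e=0$.
\end{proof}

\begin{Pro}\label{Jab}
For $C\in\Bin_n$ the degree one component induces an isomorphism $J(C)\ab\cong C$. For $C,C'\in\Bin_n$ the map $J(C)\vee J(C')\to J(C\oplus C')$ is an isomorphism in $\Nil_n$.
\end{Pro}

\begin{proof}
Write $J_k$ for the construction with $n$ replaced by $k\le n$, so that $J_1(C)=C$. We show that $J_k(C)\to J_{k-1}(C)$ is surjective for $2\le k\le n$.

Consider first $C\ox\ZZ_p$. By Lemma \ref{local}, and by taking commutators, every Lie element of degree less than $k$ is a leading term in the image of $J_k$. By Lemma \ref{prim} there are no other leading terms in $J_{k-1}$. Hence the image is everything.

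Now let $u\in J_{k-1}(C)$. The condition for $u+u_k$ to belong to $J_k(C)$ is an equation $\delta_k(u_k)=o(u)$, whose right side depends only on $u$. The class of $o(u)$ vanishes in $\Cok(\delta_k)\ox\ZZ_p$ for every $p$ by the preceding paragraph. So it vanishes in $\Cok(\delta_k)$, and $u$ lifts.

Thus $J(C)\to C$ is onto. Every leading term of degree at least two is a Lie element, hence the leading term of a product of commutators. So the kernel is the commutator subgroup. The last map in the statement is now an isomorphism on abelianizations. It is surjective by nilpotence and injective by Lemma \ref{inj}.
\end{proof}

\subsection{The comultiplication}

\begin{Pro}\label{Jcog}
For $C\in\Bin_n$ there is a unique cogroup structure on $J(C)$ for which the homomorphisms $\theta_f:J(C)\to1+N$, $\theta_f(u)=u(f)$, satisfy
\begin{equation}\label{thetalaw}
\theta_f*\theta_g=\theta_{f\dm g}
\end{equation}
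whenever $N^{n+1}=0$. It is determined by the case $N=T^+(C\oplus C)$ and is natural in $C$. Moreover $\Delta_{J(C)}=\Delta$, and $F_{J(C)}$ takes values in $\Nil_n$.
\end{Pro}

\begin{proof}
By Proposition \ref{Jab}, the $r$-fold coproduct of $J(C)$ is $J(C^{\oplus r})$. Its structure maps are the $\theta_{x_j}$, where $x_j:C\to T^+(C^{\oplus r})$ are the inclusions. So \eqref{thetalaw} forces $\mu(u)=u(x_1\dm x_2)$.

We check that this element lies in $J(C\oplus C)$. If $f=(f_1,f_2)$ and $g=(g_1,g_2)$ have commuting images, then
\begin{align*}
\mu(u)(f\dm g)&=u(f_1\dm g_1\dm f_2\dm g_2)=u(f_1\dm f_2\dm g_1\dm g_2)\\
&=u(f_1\dm f_2)\,u(g_1\dm g_2)=\mu(u)(f)\,\mu(u)(g).
\end{align*}
Similarly $u(x')\in J(C)$, where $x'$ is the $\dm$-inverse of the inclusion $C\to T^+(C)$, because inversion respects the product of two commuting elements. The operation $*$ defined by $\mu$ satisfies \eqref{thetalaw}. The cogroup axioms need only be checked on the maps $\theta_{x_j}$, and there they are the group axioms for $\dm$.

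In the same way, a law holds in all groups $F_{J(C)}(G)$ as soon as it holds for the $\theta_{x_j}$. As $(\Hom(C,N),\dm)$ has class at most $n$, the values of $F_{J(C)}$ lie in $\Nil_n$. Finally, in the situation of \eqref{delta} the $\dm$-commutator of $f$ and $g$ is $fg=\beta(f\ox g)\Delta$. Thus $\Delta_{J(C)}=\Delta$.
\end{proof}

\section{The Magnus expansion of a cogroup}

In this section $A$ is an arbitrary cogroup in $\Nil_n$, $n\ge3$, and $C=A\ab$.

\subsection{Construction}
For $k\le n$ let $U_k$ be the ring of strictly upper triangular matrices $(m_{ij})_{0\le i<j\le k}$ with $m_{ij}\in C^{\ox(j-i)}$, the entries being multiplied by concatenation. Let $e_i:C\to U_k$ be the inclusion at position $(i-1,i)$. Define $\varphi_i\in F_A(1+U_k)$ by $\varphi_i(a)=1+e_i(\bar a)$, and put
$$\psi_k=\varphi_k*\cdots*\varphi_1.$$
Let $H_k(a)\in C^{\ox k}$ be the $(0,k)$ entry of $\psi_k(a)$.

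Restriction to the rows and columns $i,\dots,j$ is a ring homomorphism $U_k\to U_{j-i}$ taking $\psi_k$ to $\psi_{j-i}$. So the $(i,j)$ entry of $\psi_k(a)$ is $H_{j-i}(a)$. Since each $\psi_k$ is a homomorphism, it follows that
$$\theta:A\to1+T^+(C),\qquad\theta(a)=1+H_1(a)+\cdots+H_n(a),$$
is a homomorphism. It is natural in $A$. As $H_1(a)=\bar a$, it is injective by Lemma \ref{inj}. For $f:C\to N$ with $N^{n+1}=0$ put $\theta_f(a)=\theta(a)(f)$.

\begin{Le}\label{bij}
For a graded ring $N=N_1\oplus\cdots\oplus N_n$, the map $f\mapsto\theta_f$ is a bijection $\Hom(C,N)\to F_A(1+N)$.
\end{Le}

\begin{proof}
If two homomorphisms $A\to1+N$ agree in degrees less than $k$, their difference in degree $k$ is additive, so it is given by some $g:C\to N_k$. On the other hand, adding $g$ to $f$ changes $\theta_f$ by $g$ in degree $k$ and does not change it in lower degrees. Hence the components of $f$ can be chosen successively, in exactly one way, to produce any given homomorphism.
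\end{proof}

\subsection{The group law}

\begin{Pro}\label{law}
The pair $(C,\Delta_A)$ is a coalgebra, and $\theta_f*\theta_g=\theta_{f\dm g}$ for all $N$ as in Lemma \ref{bij}. Moreover $\theta(A)\subset J(C)$.
\end{Pro}

\begin{proof}
Define a group law $\bullet$ on $\Hom(C,N)$ by $\theta_{f\bullet g}=\theta_f*\theta_g$. It is natural for all ring homomorphisms, graded or not. The ring $T^+(C\oplus C)$ is a sum of groups $C^{\ox|w|}$ indexed by the words $w$ in two letters $x,y$ of length $1\le|w|\le n$. By naturality
$$f\bullet g=\sum_w w(f,g)\,\xi_w,\qquad \xi_w:C\to C^{\ox|w|},$$
where $w(f,g)$ applies $f$ or $g$ to each tensor factor, as prescribed by $w$, and multiplies the results.

Since $0$ is the unit, $\xi_x=\xi_y=1$ and $\xi_{x^k}=\xi_{y^k}=0$ for $k\ge2$. In $U_k$ we have $\theta_{e_k}=\varphi_k$ and $\theta_{e_1+\cdots+e_j}=\varphi_j*\cdots*\varphi_1$ for $j\le k$. Therefore
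$$e_k\bullet(e_1+\cdots+e_{k-1})=e_1+\cdots+e_k.$$
The $(0,k)$ entry of this equation is
\begin{equation}\label{normal}
\xi_{y^{k-1}x}=0,\qquad 2\le k\le n.
\end{equation}
In particular the only remaining term of length two is $\Delta:=\xi_{xy}$.

We show by induction on $k\ge3$ that all $\xi_w$ of length $k$ vanish. For $S\subset\{1,\dots,k\}$ write $\xi_S$ for the coefficient of the word having $x$ exactly at the positions in $S$. Given
$$\emptyset\ne S\subsetneq S'\subsetneq\{1,\dots,k\},$$
consider the word with $x$ on $S$, $y$ on $S'\setminus S$ and $z$ elsewhere. Compare its coefficients in the identity $(x\bullet y)\bullet z=x\bullet(y\bullet z)$ for the three inclusions $C\to T^+(C^{\oplus3})$. By the induction hypothesis the result is $\xi_{S'}=\xi_S$, with one exception. For $k=3$ the word $xyz$ gives
\begin{equation}\label{hexagon}
\xi_{\{1,2\}}+(\Delta\ox1)\Delta=\xi_{\{1\}}+(1\ox\Delta)\Delta.
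\end{equation}
The graph of strict inclusions between proper nonempty subsets is connected for $k\ge3$. For $k=3$ it is a hexagon, so it stays connected when the exceptional edge is removed. Hence the $\xi_S$ for these subsets are all equal, and they vanish by \eqref{normal}.

Now \eqref{hexagon} says that $\Delta$ is coassociative, and $f\bullet g=f+g+fg$. For the universal pair $f,g$ with commuting images, Lemma \ref{EH} gives $f\bullet g=g\bullet f$ and $\theta_{f\bullet g}(a)=\theta_f(a)\theta_g(a)$. The first equation says that $\Delta$ is cocommutative, and the second that $\theta(a)\in J(C)$. Taking $N=N_\beta$ shows that $\Delta=\Delta_A$.
\end{proof}

\subsection{The conditions at small primes}

\begin{Pro}\label{necessary}
The coalgebra $C$ is $n$-binomial, and $\theta:A\to J(C)$ is an isomorphism of cogroups.
\end{Pro}

\begin{proof}
Let $p\le n$. If the $p$-torsion subgroup of $C$ is not divisible, then $C$ has a direct summand $\ZZ/p^j$ with $j\ge1$ \cite[\S27]{fuchs}. Let $r:C\to\ZZ/p^j$ be the projection and let $a\in A$ lift the generator of the summand. Take
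$$N=t(\ZZ/p^j)[t]/(t^{p+1}).$$
Then $\theta_{rt}(a)=1+s$ with $s\equiv t$ modulo $t^2$. Since $1+N$ is abelian, $(1+s)^{p^j}=1$. But $s,\dots,s^p$ is a basis of $N$ over $\ZZ/p^j$, and $p^j$ does not divide $\binom{p^j}p$. This is a contradiction.

Next take $N=t\FF_p[t]/(t^{p+1})$ and any $r:C\to\FF_p$. The $p$-th power of $rt$ under $\dm$ is $r^pt^p$. Proposition \ref{law} and Lemma \ref{EH} give, for all $a\in A$,
$$1+(r^p)(\bar a)\,t^p=\theta_{rt}(a)^p=1+r(\bar a)\,t^p.$$
So $r^p=r$, and $C\in\Bin_n$.

By Proposition \ref{Jab} the injection $\theta$ is onto modulo commutators, hence onto. It respects the cogroup structures by Proposition \ref{law} and the uniqueness in Proposition \ref{Jcog}.
\end{proof}

\section{Composition as a tensor product}\label{tensorsec}

\begin{proof}[Proof of Theorem \ref{nilthm}]
Propositions \ref{Jab}, \ref{Jcog} and \ref{necessary} give natural isomorphisms $J(C)\ab\cong C$ of coalgebras and $A\cong J(A\ab)$ of cogroups. This proves i), and ii) follows from Proposition \ref{Jcog}.

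Let $A$, $B$ be cogroups with coalgebras $C$, $D$. For an abelian group $M$ one has
$$F_AF_B(M)=\Hom(C,\Hom(D,M))=\Hom(C\ox D,M).$$
Thus $(A\square B)\ab\cong C\ox D$. These isomorphisms are natural and respect the associativity and unit constraints, because they come from restricting the functors to $\Ab$. It remains to compare the maps $\Delta$.

For bilinear $\beta:M\times M'\to M''$ define
$$\beta_B:\Hom(D,M)\times\Hom(D,M')\to\Hom(D,M''),\qquad\beta_B(f,g)=\beta(f\ox g)\Delta_B.$$
These three groups are subgroups of $F_B(1+N_\beta)$. By Lemma \ref{EH} and \eqref{delta} they satisfy the defining relations of $1+N_{\beta_B}$. So their inclusions extend to a homomorphism $1+N_{\beta_B}\to F_B(1+N_\beta)$. Apply $F_A$ to it and use \eqref{delta} for $A$. We find that the commutator of $f:C\ox D\to M$ and $g:C\ox D\to M'$ in $F_AF_B(1+N_\beta)$ is
$$c\ox d\mapsto\sum\beta\bigl(f(c_{(1)}\ox d_{(1)}),\,g(c_{(2)}\ox d_{(2)})\bigr).$$
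Hence $(A\square B)\ab$ is the tensor product of the coalgebras $C$ and $D$.

The unit $\ZZ$ corresponds to the coalgebra with $\Delta(1)=1\ox1$. So $\Bin_n$ is a full monoidal subcategory of the symmetric monoidal category of coalgebras, and iii) follows.
\end{proof}

\section{Kan's theorem for solvable and product varieties}\label{kansec}

Let $\sV\supset\Ab\,\sW$, where $\sW\supset\Ab$. We fix a cogroup $A$ in $\sV$ and write $F=F_A$ and $C=A\ab$. Let $B$ be the largest quotient of $A$ in $\sW$. It is a cogroup in $\sW$, and $B\ab=C$.

\subsection{Semidirect products with modules}
For $Q\in\sW$ and a $Q$-module $M$ we have
$$F(M\rtimes Q)=\Hom(C,M)\rtimes F(Q),\qquad F(Q)=\Hom(B,Q).$$
The inner automorphism of $M\rtimes Q$ defined by $m\in M$ induces an automorphism of this group. It takes $\varphi\in F(Q)$ to $d_m(\varphi)*\varphi$, where $d_m:F(Q)\to\Hom(C,M)$ satisfies
\begin{equation}\label{der}
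d_m(\varphi*\psi)=d_m(\varphi)+{}^\varphi d_m(\psi).
\end{equation}

\begin{Pro}\label{linear}
There is a set $X$ of primitive elements of $B$ which generates $B$ and maps bijectively to a basis of $C$. For $x\in X$, $\varphi\in F(Q)$ and $f:C\to M$ one has
$$({}^\varphi f)(\bar x)=\varphi(x)f(\bar x),\qquad d_m(\varphi)(\bar x)=(1-\varphi(x))m.$$
\end{Pro}

\begin{proof}
The universal pair $(\varphi,f)$ is given by $Q=B$ and $M=\ZZ[B]\ox C$. So by naturality
$$({}^\varphi f)(c)=\sum_{b\in B}\varphi(b)f(\rho_bc)$$
for endomorphisms $\rho_b$ of $C$, almost all of which vanish on any given $c$. The trivial $\varphi$ gives $\sum\rho_b=1$. Since conjugation is an action,
$$\sum_b\mu(b)\ox\rho_bc=\sum_{b,b'}i_1(b)i_2(b')\ox\rho_{b'}\rho_bc\qquad\text{in }\ZZ[B\vee B]\ox C.$$
Projection to $B\times B$, where $\mu(b)$ becomes $(b,b)$, shows that the $\rho_b$ are orthogonal idempotents. Thus $C=\bigoplus C_b$ with $C_b=\rho_bC$. The same equation now shows that $b$ is primitive if $C_b\ne0$. Let $X=\{b\mid C_b\ne0\}$.

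Similarly, the universal case $M=\ZZ[B]$, $m=1$ gives an additive map $\epsilon:C\to\ZZ[B]$ with $d_m(\varphi)(c)=\varphi(\epsilon(c))m$. Let $c\in C_b$ and $\epsilon(c)=\sum\epsilon_gg$. For $Q=B\times B$, equation \eqref{der} gives
$$\sum\epsilon_g\,(g,g)=\sum\epsilon_g\,(g,1)+\sum\epsilon_g\,(b,g).$$
Hence $\epsilon_g=0$ for $g\ne1,b$, and $\sum\epsilon_g=0$. So $\epsilon(c)=\lambda_b(c)(1-b)$ for some homomorphism $\lambda_b:C_b\to\ZZ$.

Now take $Q=C$ with the projection $\varphi$, and $M=\ZZ[C]/I^2$, where $I$ is the augmentation ideal. Conjugation by $m=1$ multiplies $\varphi$ pointwise by the homomorphism $a\mapsto1-\bar a$ into the central subgroup $I/I^2\cong C$. By Lemma \ref{EH} this homomorphism is $d_m(\varphi)$. Comparing the two descriptions we get
$$c=\lambda_b(c)\,\bar b\qquad(c\in C_b).$$
So for $b\in X$ the map $\lambda_b$ is injective and $C_b$ is infinite cyclic. In particular $C$ is free. A generator of $C_b$ is both a basis element of $C$ and a multiple of $\bar b$, so it equals $\pm\bar b$, and $\lambda_b(\bar b)=1$. This gives the basis and the two formulas.

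Finally let $B_0$ be the subgroup generated by $X$. Take $Q=B$ with the projection $\varphi$, $M=\ZZ[B/B_0]$, and let $m$ be the trivial coset. Then $d_m(\varphi)=0$, which means that $m$ commutes with the image of $\varphi$. Hence $B=B_0$.
\end{proof}

\subsection{Admissible groups}
Let $n_x(a)$ be the coefficient of $\bar x$ in $\bar a$. For every $G\in\sV$ and $x\in X$ there is a natural map of sets
$$\iota_x:G\to F(G),\qquad\iota_x(g)(a)=g^{n_x(a)}.$$
Call $G$ \emph{admissible} if all $\iota_x$ are homomorphisms and the images of $\iota_x$ and $\iota_y$ commute for $x\ne y$. After evaluation at the elements of $A$, these conditions become laws in two variables. So the admissible groups form a subvariety.

\begin{Le}\label{eta}
For admissible $G$, the maps $\iota_x$ extend to a natural homomorphism $\eta:G^X\to F(G)$. All groups in $\sW$ are admissible. If an admissible group has a finite subnormal series with factors in $\sW$, then $\eta$ is an isomorphism.
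\end{Le}

\begin{proof}
The element $(\varphi*\psi)(a)$ is a fixed word in finitely many values of $\varphi$ and $\psi$. Hence for each $a$ there is a finite set $Y(a)\subset X$ such that $(\iota_x(g)*\psi)(a)=\psi(a)$ for all $g$ and $\psi$ whenever $x\notin Y(a)$. Define $\eta((g_x))(a)$ to be the value at $a$ of the $*$-product of the $\iota_x(g_x)$ over any finite set containing $Y(a)$. Since the factors commute, this does not depend on the set. That $\eta((g_x))$ and $\eta$ are homomorphisms can be checked on sufficiently large finite sets, where it is clear.

For $Q\in\sW$, evaluation on $X$ is an injective homomorphism $F(Q)\to Q^X$ by Proposition \ref{linear}. It takes $\iota_x$ to the inclusion of the factor indexed by $x$. So $Q$ is admissible and $\eta$ is inverse to the evaluation.

For an extension $1\to G'\to G\to G''\to1$ the sequence $1\to F(G')\to F(G)\to F(G'')$ is exact, and $(-)^X$ is an exact functor. So if $G$ is admissible and $\eta$ is bijective for $G'$ and $G''$, it is bijective for $G$.
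\end{proof}

\subsection{Wreath products}

\begin{Pro}\label{wreath}
If $\sU\supset\Ab$ and $\sU\sW\subset\sV$, then all groups in $\sU\sW$ are admissible.
\end{Pro}

\begin{proof}
Let $H\in\sU$ and $1\ne Q\in\sW$. Consider the unrestricted wreath product $G=H^Q\rtimes Q$, with coordinate subgroups $H_s$, $s\in Q$. We claim that for $h\in H^Q$, $q\in Q$ and $y\ne x$
\begin{gather}
{}^{\iota_x(q)}\iota_x(h)=\iota_x({}^qh),\qquad{}^{\iota_y(q)}\iota_x(h)=\iota_x(h),\label{w1}\\
\iota_x({}^hq)={}^{\iota_x(h)}\iota_x(q).\label{w2}
\end{gather}
In a group $M\rtimes Q$ with $h\in M$ abelian, these are consequences of the two formulas of Proposition \ref{linear}. They therefore hold when $h$ lies in a single $H_s$, since the $Q$-conjugates of such an $h$ generate an abelian group.

Suppose that \eqref{w2} holds for $h$ and for $k$. Apply to it the automorphism of $F(G)$ induced by conjugation by $k$ in $G$. This gives
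\begin{equation}\label{w3}
\iota_x({}^{kh}q)={}^{\iota_x({}^kh)*\iota_x(k)}\iota_x(q).
\end{equation}

We first show that $H$ is admissible. Fix $q\ne1$ and $h,k\in H_1$. By \eqref{w1}, conjugation by $\iota_x(q)$ moves $\iota_x(h)$ into $F(H_q)$ and fixes $\iota_y(k)\in F(H_1)$. The resulting elements commute by Lemma \ref{EH}, hence so do $\iota_x(h)$ and $\iota_y(k)$. Next, \eqref{w3} and \eqref{w2} for $kh$ show that
$$z=\iota_x(kh)\1*\iota_x({}^kh)*\iota_x(k)\in F(H_1)$$
commutes with $\iota_x(q)$. But by \eqref{w1} its conjugate by $\iota_x(q)$ lies in $F(H_q)$. So $z=1$. As $kh=({}^kh)k$, the map $\iota_x$ is a homomorphism on $H_1$.

Thus every group in $\sU$ is admissible, in particular $H^Q$. It follows that \eqref{w1} holds for all finitely supported $h$, and so does \eqref{w2}, by \eqref{w3}. Evaluated at an element of $A$, these equations say that certain words in $h$ and $q$ are trivial. The component in $Q$ of such a word is independent of $h$, and each coordinate of its component in $H^Q$ depends on finitely many coordinates of $h$. This proves the claim for all $h$.

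By \eqref{w1}, the maps $j_x(hq)=\iota_x(h)*\iota_x(q)$ are homomorphisms $G\to F(G)$ with pairwise commuting images. By \eqref{w2}, $j_x$ agrees with $\iota_x$ on the elements ${}^hq$. If $q$ has infinite order, then every $bq$ with $b\in H^Q$ is of this form: the equation $b=h\,({}^qh)\1$ can be solved recursively along each orbit of $\langle q\rangle$ in $Q$.

Let $P$ be the free group of $\sU\sW$ on $u,v$. It has a normal subgroup $H\in\sU$ whose quotient $Q$ is the free group of $\sW$ on $u,v$. By the Kaloujnine--Krasner theorem \cite[Chapter 2]{neumann}, $P$ embeds in $H^Q\rtimes Q$ compatibly with the projections to $Q$. The images of $u$, $v$ and $uv$ in $Q$ have infinite order, so $\iota_x=j_x$ on these three elements. Hence $u,v$ satisfy the laws defining admissibility.
\end{proof}

\subsection{Torsion-free nilpotent groups}

\begin{Pro}\label{tfnil}
Every torsion-free nilpotent group in $\sV$ is admissible.
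\end{Pro}

\begin{proof}
We use induction on the class $k$. Groups of class at most two are metabelian, so Proposition \ref{wreath} with $\sU=\Ab$ applies to them. Let $k\ge3$, and let $P$ be the free group on $u,v$ in the variety generated by the given group. It is torsion-free of class at most $k$, and it suffices to show that $P$ is admissible.

The elements having a nonzero power in $\gamma_kP$ form a central subgroup $P_k$. The quotient $P/P_k$ is torsion-free of smaller class, hence admissible. The effect of an endomorphism of $P$ on $\gamma_kP$, and so on $P_k$, depends only on its effect on $P\ab$. The endomorphism $u\mapsto u^2$, $v\mapsto v^2$ acts on $P_k$ as the $2^k$-th power.

The group $Z=\Hom(C,P_k)$ is torsion-free and central in $F(P)$. By admissibility of $P/P_k$, the functions
$$\kappa(g,h)=[\iota_x(g),\iota_y(h)]\quad(x\ne y),\qquad\omega(g,h)=\iota_x(gh)\1*\iota_x(g)*\iota_x(h)$$
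take values in $Z$. By naturality they factor through $P\ab\times P\ab$. In additive notation, doubling both arguments multiplies them by $2^k$.

Since $\iota_x(g^2)=\iota_x(g)^2$ by Lemma \ref{EH}, doubling also multiplies $\kappa$ by $4$. So $\kappa=0$. The function $\omega$ is a $2$-cocycle on $P\ab$ with $\omega(g,g)=0$. Its skew-symmetrization is bilinear, so it vanishes for the same reason as $\kappa$. Thus $\omega$ defines an abelian extension of $P\ab$, with a section $s$ such that $s(2g)=2s(g)$. This gives $\omega(2g,2h)=2\omega(g,h)$, and so $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kanthm}]
In case (a) all groups of $\sV$ are admissible by Proposition \ref{wreath}. In case (b) take $\sW=\Ab$ and use Proposition \ref{tfnil}. In both cases Lemma \ref{eta} gives a natural isomorphism $F_A(G)\cong G^X$ on all of $\sV$. So $A$ is free on a set of primitive elements indexed by $X$.

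A primitive element of $A$ is a word defining a natural homomorphism $G^X\to G$. It is the product of its restrictions $g\mapsto g^{m_x}$ to finitely many factors, and these are homomorphisms with commuting images. The free nilpotent group of class two and rank two shows that $m_x(m_x-1)=0$ and that $m_xm_y=0$ for $x\ne y$. So the primitive elements form the pointed set $X_+=X\cup\{1\}$, and morphisms of cogroups correspond to pointed maps. Finally $G^X\in\sV$ and $(G^Y)^X=G^{X\times Y}$, so $\square$ corresponds to the smash product.
\end{proof}

\begin{proof}[Proof of Corollary \ref{words}]
A word $w$ as in the statement defines a cogroup structure on $\ZZ$. By the theorem, one of the two generators is primitive. So $g\mapsto g$ or $g\mapsto g\1$ is a natural isomorphism $(G,w)\to G$, and $w$ is $xy$ or $yx$.

An autoequivalence of $\sV$ is an invertible object of $\End(\sV)$, and the only invertible pointed set is the unit. An autoequivalence of the category of finitely generated free groups extends to $\sV$, since $\sV$ is the category of product preserving presheaves on it.
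\end{proof}

\section{A nilpotent variety without symmetry}\label{countersec}

We impose laws which keep the Lazard correspondence \cite{laz54} valid up to class $2p$. A dimension count, in the spirit of Golod and Shafarevich, shows that there is then still room for a second bracket of degree $2p$.

\subsection{A variety of Lie algebras}
Let $p$ be an odd prime, and let $Z_d(x,y)$ be the degree $d$ part of the Baker--Campbell--Hausdorff series. For $d<p$ it is a Lie polynomial over the localization $\ZZ_{(p)}$. Let $S$ be the Schur functor of the partition $(p,p)$ on rational vector spaces. Thus $S(E)$ is the quotient of $\mathrm{Sym}^p(\Lambda^2E)$ by the Pl\"ucker relations.

\begin{Le}\label{count}
For large $p$ there is a variety $\sL$ of rational Lie algebras of class at most $2p$ such that
\begin{enumerate}
\item $Z_d=0$ is a law for $p\le d\le2p$, and there are no laws of degree less than $p$;
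\item the degree $2p$ part of the free algebra on $E$ is naturally isomorphic to $S(E)$.
\end{enumerate}
\end{Le}

\begin{proof}
Let $L$ be the free rational Lie algebra of class $2p$ on $x,y$. Its homogeneous components have dimensions $l_i\le2^i/i$. Let $K$ be the ideal generated by the values of the $Z_d$, $p\le d\le2p$.

Expand $Z_d(u,v)$ as a polynomial of degree $d$ in the coordinates of $u,v$ in a homogeneous basis of $L$. Give each coordinate the degree of its basis vector as weight. The coefficient of a monomial of weight $m$ lies in $L_m$, and these coefficients generate $K$. The numbers $\nu(d,m)$ of monomials of degree $d$ and weight $m$ satisfy
$$\sum\nu(d,m)s^dt^m=\prod_{i\le2p}(1-st^i)^{-2l_i}.$$
Put $s=3/2$ and $t=1/2$. Since $-\log(1-z)\le2z$ for $0\le z\le3/4$, the product is at most $\exp(6\sum_{i\le2p}1/i)\le(6p)^6$. Hence $\nu(d,m)\le(6p)^6(2/3)^d2^m$. The space $K_{2p}$ is spanned by the elements obtained from the generators of degree $m$ by bracketing $2p-m$ times with $x$ or $y$. Summing over $m\le2p$ and $d\ge p$, we get
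$$\dim K_{2p}\le(6p)^7(2/3)^p4^p.$$

The multiplicity of the one-dimensional representation $S(\QQ^2)$ of $\mathrm{GL}_2$ in $L_{2p}$ is the dimension in bidegree $(p,p)$ minus the dimension in bidegree $(p+1,p-1)$. By Witt's formula \cite{reut} it is at least
$$\frac1{2p}\left(\binom{2p}p-2-\binom{2p}{p+1}\right)\ge\frac1{2p}\left(\frac{4^p}{(p+1)(2p+1)}-2\right).$$
For large $p$ this exceeds $\dim K_{2p}$. By complete reducibility, $S$ is then a direct summand of the degree $2p$ part of the free algebra functor for the laws $Z_d=0$. A complementary subfunctor is a fully invariant ideal, because it lies in the top degree. We add it to the laws.
\end{proof}

For a set $Y$, let $\mathfrak f(Y)$ be the $\ZZ_{(p)}$-subalgebra generated by $Y$ in the free algebra of $\sL$ on $Y$. These are the free algebras of a variety $\sM$ of Lie algebras over $\ZZ_{(p)}$. By Lemma \ref{count}(1), $\sM$ contains all algebras of class at most two.

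\begin{Le}\label{second}
There is a Lie polynomial $b(x,y)$ of degree $2p$ over $\ZZ_{(p)}$ which is alternating and bilinear on every algebra of $\sM$ killed by $p$, and which is nonzero in $\mathfrak f(x,y)/p$.
\end{Le}

\begin{proof}
The degree $2p$ part of $\mathfrak f(x,y)$ is free of rank one. Scale the isomorphism with $S$ so that $(x\wedge y)^p$ generates it. Represent this element by a Lie polynomial $b$ of bidegree $(p,p)$ over $\ZZ_{(p)}$. It is nonzero modulo $p$, and it is alternating because $p$ is odd.

In each monomial of $b$ replace some $i$ of the letters $y$ by $z$. The result is an element of $\mathfrak f(x,y,z)$ of multidegree $(p,p-i,i)$, and hence a rational multiple of $(x\wedge y)^{p-i}(x\wedge z)^i$. Setting $z=y$ shows that the factor is $1$. So all these products belong to $\mathfrak f(x,y,z)$, and
$$b(x,y+z)-b(x,y)-b(x,z)=\sum_{0<i<p}\binom pi(x\wedge y)^{p-i}(x\wedge z)^i$$
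lies in $p\,\mathfrak f(x,y,z)$.
\end{proof}

\subsection{The two endofunctors}
The formula $\sum_{d<p}Z_d$ makes each $\mathfrak f(Y)$, and therefore each algebra of $\sM$, into a group. Let $\sV$ be the variety generated by these groups. Its free group $\Gamma(Y)$ is the subgroup of $\mathfrak f(Y)$ generated by $Y$, which is torsion-free of class at most $2p$.

\begin{Le}\label{lazard}
For $G\in\sV$ the set $G[p]=\{g\mid g^p=1\}$ is naturally an algebra of $\sM$ killed by $p$. If $G$ is the group of an algebra $\mathfrak g\in\sM$ with $p\mathfrak g=0$, then $G[p]=\mathfrak g$.
\end{Le}

\begin{proof}
The group $\mathfrak f(Y)$ is $p$-local, that is, it has unique roots of all orders prime to $p$. By nilpotence, the elements having a power in $\Gamma(Y)$ with exponent prime to $p$ form a subgroup. Since the lowest terms of commutators are brackets, this subgroup contains an element with any prescribed lowest homogeneous term. So it is all of $\mathfrak f(Y)$. Thus $\mathfrak f(Y)$ is the $p$-localization of $\Gamma(Y)$ \cite[Chapter I]{HMR}.

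It follows that for $p$-local $G\in\sV$ every map $Y\to G$ extends uniquely to a group homomorphism $\mathfrak f(Y)\to G$. Taking $Y=\{x,y\}$ defines natural Lie operations on $G$. If $G$ comes from an algebra of $\sM$ they are the original ones, because Lie homomorphisms are group homomorphisms. Taking $Y=G$ exhibits $G$ as a quotient of the algebra $\mathfrak f(G)$, so these operations make $G$ an algebra of $\sM$.

For arbitrary $G\in\sV$ apply this to the subgroup of elements of $p$-power order. The set $G[p]$ is the kernel of multiplication by $p$ in the resulting algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $G\in\sV$ define two Lie algebras over $\FF_p$:
$$F_1(G)=(G[p],+,b),\qquad F_2(G)=G[p]\ox t\FF_p[t]/(t^3).$$
The first is a Lie algebra by Lemma \ref{second}, since $b(b(u,v),w)=0$ for degree reasons. Both have class at most two. So they belong to $\sM$, and we regard them as groups in $\sV$. Their underlying sets are $\Hom(\ZZ/p,G)$ and $\Hom(\ZZ/p\vee\ZZ/p,G)$. Hence $F_1$ and $F_2$ are right adjoint to objects of $\End(\sV)$.

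Let $G=\mathfrak f(x,y)/p$, and compute the composites by Lemma \ref{lazard}. The polynomial $b$ vanishes on algebras of class two, so $F_1F_2(G)$ is abelian. In $F_2F_1(G)$ one has
$$[x\ox t,y\ox t]=b(x,y)\ox t^2\ne0.$$
Thus $F_1F_2\not\cong F_2F_1$, and the same holds for the composites of the left adjoints.
\end{proof}

\subsection{Open questions}
We do not obtain a necessary and sufficient condition for the symmetry of $\End(\sV)$. Which subvarieties of $\Nil_n$ have this property? In another direction, can the hypothesis $\sU\subset\sW^k$ be removed from Theorem \ref{kanthm}? It was used only to show that $\eta$ is bijective. A first step would be to decide whether some variety of groups contains a nontrivial perfect cogroup.

\end{document}
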